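\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cov}{cov}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[The contact process on long-range percolation]{The contact process on long-range percolation: extinction in the whole summable regime and asymptotics of the critical rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the contact process on the random graph on $\Z^d$ in which $x$ and $y$ are joined with probability $|x-y|^{-s}$, and prove that its critical rate is positive if and only if $s>d$. For $d=1$, positivity was known for $s>2$. More generally, on any graph with independent edges and expected degrees at most $D$, the critical rate is at least $1/(\e D)$, which proves a conjecture of Jahnel, L\"uchtrath and M\"onch. For large $D$ we improve this bound to $(1-o(1))/D$, and we show that long-range percolation attains it as $s\downarrow d$. In dimension one the critical rate is thus asymptotic to $(s-1)/2$.
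\end{abstract}

\maketitle

{\footnotesize Keywords: contact process; long-range percolation; random environment; lattice trees}

\section{Introduction}

\subsection{Model and main results}

This article determines for which exponents the contact process on long-range percolation has a subcritical phase, and how fast that phase disappears at the end of the range.

Fix $d\geq1$ and $s>0$. Let $G_s$ be the random graph on $\Z^d$ that contains each edge $\langle x,y\rangle$ independently with probability $|x-y|^{-s}$, where $|\cdot|$ is the Euclidean norm. Its expected degree is
\[
D(s)=\sum_{x\in\Z^d\setminus\{0\}}|x|^{-s},
\]
which is finite exactly when $s>d$. The contact process with parameter $\lambda>0$ on a graph $G$ has two kinds of transitions:
\begin{itemize}
\item a healthy vertex becomes infected at rate $\lambda$ times its number of infected neighbors;
\item an infected vertex becomes healthy at rate $1$.
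\end{itemize}
We start with a single infected vertex $o$, which is the origin in the case of $\Z^d$. We write $\xi_t$ for the infected set at time $t$ and $\tau=\sup\{t\colon\xi_t\neq\varnothing\}$ for the extinction time. The symbols $P^G_\lambda$, $E^G_\lambda$ refer to the process on a fixed graph, and $\P$, $\E$ to the random graph. The critical rate is
\[
\lambda_c(G)=\inf\{\lambda>0\colon P_\lambda^G(\tau=\infty)>0\}.
\]
The graph $G_s$ is ergodic and contains the nearest-neighbor lattice, so $\lambda_c(G_s)$ is almost surely equal to a finite constant $\lambda_c(s)$.

For $d=1$, Gomes, Hil\'ario, de Lima and Mountford \cite{GHLM} and Jahnel, L\"uchtrath and M\"onch \cite{JLM} proved that $\lambda_c(s)>0$ when $s>2$. The range $1<s\leq2$ is left as an open question in \cite{GHLM}. Our main result answers it, in every dimension.

\begin{theorem}\label{t:main}
For every $d\geq 1$, we have $\lambda_c(s)>0$ if and only if $s>d$. Moreover, writing $D=D(s)$:
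\begin{enumerate}
\item[(i)] $\lambda_c(s)\geq 1/(\e D)$ for every $s>d$;
\item[(ii)] there is $K=K(d)$ such that, for every $s>d$ sufficiently close to $d$,
\[
D-K\log D\leq\frac1{\lambda_c(s)}\leq D+30\sqrt{D\log D}.
\]
\end{enumerate}
In particular, for $d=1$ we have $\lambda_c(s)>0$ for all $s>1$, and $\lambda_c(s)\sim(s-1)/2$ as $s\downarrow1$.
\end{theorem}

The lower bounds on $\lambda_c(s)$ use neither the geometry of $\Z^d$ nor translation invariance.

\begin{theorem}\label{t:general}
Let $V$ be a countable set and $o\in V$. Let $G$ be the random graph on $V$ that contains each edge $\langle x,y\rangle$ independently with probability $p_{xy}$, and assume that
\begin{equation}\label{e:D}
\sum_{y\neq x}p_{xy}\leq D\qquad\text{for every }x\in V.
\end{equation}
\begin{enumerate}
\item[(i)] If $\lambda\leq1/(\e D)$, then $\E\big[E^G_\lambda[\tau]\big]\leq\e$.
\item[(ii)] There is an absolute constant $D_0$ such that, if $D\geq D_0$ and $1/\lambda\geq D+30\sqrt{D\log D}$, then $\E\big[E^G_\lambda[\tau]\big]<\infty$.
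\end{enumerate}
\end{theorem}

It is conjectured in \cite[Section 2.1.1]{JLM} that long-range percolation on $\Z$ with $p_{xy}=\varphi(|x-y|)$ has $\lambda_c>0$ whenever $\sum_k\varphi(k)<\infty$. Theorem~\ref{t:general}(i) proves this conjecture. By Theorem~\ref{t:main}(ii), the leading term $D$ in Theorem~\ref{t:general}(ii) is optimal. We do not determine the order of the correction $1/\lambda_c(s)-D(s)$.

\subsection{Construction and definitions}

All graphs are simple and countable, and $x\sim y$ means that $x$ and $y$ are neighbors. We construct the contact process from the graphical representation \cite{Harris78}. Every vertex carries a Poisson process of recovery marks of rate $1$, and every ordered pair of neighbors carries a Poisson process of arrows of rate $\lambda$, all of them independent. Then $y\in\xi_t$ if some path goes from $(o,0)$ to $(y,t)$ forward in time, avoiding recovery marks and following finitely many arrows. This makes sense even if some degrees are infinite, and it shows that $\tau$ is stochastically increasing in $\lambda$.

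Let $V_n\ni o$ be finite sets increasing to the vertex set, and let $\tau_n$ be the extinction time on the subgraph induced by $V_n$. Each path visits finitely many vertices, so
\begin{equation}\label{e:exhaust}
\tau_n\uparrow\tau.
\end{equation}
It is therefore enough to bound expected extinction times on finite graphs, uniformly in the graph's size. We do so through the following standard fact.

\begin{lemma}\label{l:kac}
Consider an irreducible, non-explosive Markov chain with jump rates $q$ on a countable set $\Omega\cup\{\dagger\}$. Suppose that the only transition out of $\dagger$ is a jump to $\omega_0\in\Omega$ at rate $1$. Let $w$ be a positive function with $w(\dagger)=1$ that satisfies the balance equations
\[
\sum_{\omega'\neq\omega}w(\omega')q(\omega',\omega)=w(\omega)\sum_{\omega'\neq\omega}q(\omega,\omega'),\qquad\omega\in\Omega\cup\{\dagger\}.
\]
Then the expected time to reach $\dagger$ from $\omega_0$ is at most $Z=\sum_{\omega\in\Omega}w(\omega)$.
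\end{lemma}

\begin{proof}
We may assume $Z<\infty$. Then $w/(1+Z)$ is an invariant distribution, so the mean return time to $\dagger$ is $1+Z$ by \cite[Theorem 3.5.3]{Norris}. The holding time at $\dagger$ has mean $1$.
\end{proof}

\subsection{Related works}

M\'enard and Singh \cite{MS} introduced cumulative merging percolation to obtain a subcritical phase on random geometric graphs and Delaunay triangulations. Can \cite{Can} used their criterion to treat $G_s$ for $d=1$ and $s>102$. The extension to $s>2$ was obtained in \cite{GHLM} by a Peierls argument, and in \cite{JLM} by a comparison with a random walk in random environment. The latter covers connection functions with $\sum_kk\varphi(k)<\infty$. Both proofs rely on cut-points, which do not exist when $s\leq2$ or $d\geq2$.

On Galton--Watson trees, a subcritical phase exists if and only if the offspring law has an exponential moment. Necessity is due to Huang and Durrett \cite{HD}, and sufficiency to Bhamidi, Nam, Nguyen and Sly \cite{BNNS}. Nam, Nguyen and Sly \cite{NNS} showed that the critical rate is asymptotic to the inverse of the mean for concentrated offspring laws with large mean, and obtained the same asymptotics for Erd\H{o}s--R\'enyi graphs. These are the closest precedents of Theorem~\ref{t:general}. Their proofs use recursions on trees, whereas $G_s$ has short cycles everywhere.

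The idea of forbidding recoveries that would disconnect the infected set is known on trees. It defines the reversible uniform model of Puha \cite{Puha}. It also underlies the recursion in \cite[Lemma 3.3]{BNNS}, whose iteration gives our Lemma~\ref{l:trees} when $G$ is a tree. Komj\'athy, Seiler and Valesin \cite{KSV} adapted that recursion to trees of cliques. Our observation is that reversibility holds on every graph, provided that the state records who infected whom. The balance argument in Section~\ref{s:clouds} is a form of partial balance, familiar from queueing theory \cite{Kelly}. The induction on scales in Section~\ref{s:survival} is in the spirit of Newman and Schulman \cite{NS}.

\subsection{Summary of the paper}

The proof has four steps. The first one alone shows that $\lambda_c(s)>0$ for all $s>d$.
\medskip

\noindent{\bf Domination by a tree process:} We attach every newly infected vertex to the vertex that infected it, and allow only leaves to recover. This process is reversible, and it bounds $E^G_\lambda[\tau]$ by the generating function of the subtrees of $G$ containing $o$. That function is easy to average, because a tree uses each edge only once. This is Section~\ref{s:trees}.
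\medskip

\noindent{\bf Heavy vertices and clouds:} To remove the factor $\e$, we delay recoveries only at $o$ and at vertices of atypically high degree. Elsewhere the infection is dominated by subcritical branching random walks, called clouds. In Section~\ref{s:clouds} we build a process of clouds that is not reversible, but still has an explicit invariant measure.
\medskip

\noindent{\bf Averaging over the environment:} In Section~\ref{s:environment} we bound the mass of that measure by a sum over random walks indexed by trees. These walks may repeat edges. We use the Harris inequality to separate the probability of a trajectory from the cost of the heavy vertices it meets.
\medskip

\noindent{\bf Survival by renormalization:} When $s$ is close to $d$ and $\lambda$ is slightly above $1/D$, first infections initially spread like a supercritical branching process. In Section~\ref{s:survival} we show that long edges sustain this growth through all scales. Section~\ref{s:proofs} assembles the theorems.

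\section{The tree process}\label{s:trees}

Let $\mathcal T(G)$ be the set of finite subgraphs of $G$ that are trees and contain $o$. They need not be induced subgraphs. We write $|T|$ for the number of edges of a tree $T$. The first lemma is deterministic, and the second averages its bound.

\begin{lemma}\label{l:trees}
For every graph $G$ and every $\lambda>0$,
\[
E^G_\lambda[\tau]\leq\sum_{T\in\mathcal T(G)}\lambda^{|T|}.
\]
\end{lemma}

\begin{lemma}\label{l:count}
In the setting of Theorem~\ref{t:general}, for every $n\geq0$,
\[
\E\big[\#\{T\in\mathcal T(G)\colon|T|=n\}\big]\leq\frac{(n+1)^{n-1}}{n!}\,D^n.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:trees}]
By \eqref{e:exhaust} we may assume that $G$ is finite. We use the graphical representation to define a process $(T_t)$ on $\mathcal T(G)\cup\{\dagger\}$. It starts from the tree $\{o\}$ and evolves as follows until it reaches $\dagger$.
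\begin{itemize}
\item At an arrow from a vertex $x$ of the tree to a vertex $y$ outside it, add $y$ and the edge $\langle x,y\rangle$.
\item At a recovery mark at a vertex $x\neq o$ that has degree one in the tree, delete $x$ and its edge.
\item At a recovery mark at $o$ while the tree is $\{o\}$, jump to $\dagger$.
\end{itemize}
All other arrows and marks are ignored.

Regard $\dagger$ as having no vertices. Then $\xi_t$ is contained in the vertex set of $T_t$. Indeed, if an arrow from $x$ infects $y$, then $x$ is in the tree, so $y$ is in the tree afterwards. And a vertex leaves the tree only at one of its recovery marks, after which it is healthy. Hence $\tau$ is at most the hitting time of $\dagger$.

Add a jump from $\dagger$ to $\{o\}$ at rate $1$, which makes the chain irreducible. If $T'$ is obtained from $T$ by attaching one leaf along a given edge, then $T\to T'$ has rate $\lambda$ and $T'\to T$ has rate $1$. There are no other transitions between trees. Thus $w(T)=\lambda^{|T|}$, $w(\dagger)=1$ satisfies detailed balance, and Lemma~\ref{l:kac} applies.
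\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:count}]
The vertices other than $o$ of a tree with $n$ edges can be labeled by $1,\dots,n$ in $n!$ ways. The expectation therefore equals
\[
\frac1{n!}\sum_{\mathfrak t}\ \sum_{x_1,\dots,x_n}\ \prod_{\langle i,j\rangle\in\mathfrak t}p_{x_ix_j},
\]
where $\mathfrak t$ runs over the trees on $\{0,\dots,n\}$, and $x_0=o,x_1,\dots,x_n$ are distinct. Summing out one leaf at a time and using \eqref{e:D} bounds the inner sum by $D^n$. By Cayley's formula there are $(n+1)^{n-1}$ choices of $\mathfrak t$.
\end{proof}

\section{Heavy vertices and clouds}\label{s:clouds}

In this section $G$ is a fixed finite graph with vertex set $V$, and $\lambda,\Delta>0$ satisfy $a:=\lambda\Delta<1$. A vertex is \emph{heavy} if its degree exceeds $\Delta$. Let $B$ consist of $o$ and the heavy vertices.

A \emph{family} is a population that starts from one individual, its founder, and in which each individual gives birth at rate $a$ and dies at rate $1$. Individuals are numbered in order of birth. The \emph{history} $g$ of a family is the ordered list of its events, recording who gave birth or died at each event, but not the times. Let $\pi(g)$ be its probability and $N(g)$ its number of individuals. It has $k(g)=2N(g)-1$ events. Given $g$, the successive waiting times for these events are independent exponential variables. Their rates $q_1(g),\dots,q_{k(g)}(g)$ are $1+a$ times the current population size. Set
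\begin{equation}\label{e:mu}
\mu(g)=\pi(g)\sum_{i=1}^{k(g)}\frac1{q_i(g)}\leq2N(g)\pi(g),\qquad m=\sum_g\mu(g).
\end{equation}
Thus $m$ is the mean extinction time of a family. Lemma~\ref{l:kac}, applied to the population size with $w(n)=a^{n-1}/n$, gives
\begin{equation}\label{e:m}
am\leq\log\frac1{1-a}.
\end{equation}
A family with $n$ individuals has $n-1$ births and $n$ deaths, and ends with a death. Hence
\begin{equation}\label{e:tail}
\pi(N=n)\leq\binom{2n-2}{n-1}\frac{a^{n-1}}{(1+a)^{2n-1}}\leq\Big(\frac{4a}{(1+a)^2}\Big)^{n-1}\leq\Big(1-\frac{(1-a)^2}4\Big)^{n-1}.
\end{equation}

A \emph{cloud} is a family whose individuals have positions in $V\cup\{\partial\}$, where $\partial$ is an extra point. For every $x\in B$ and $y\sim x$, we launch independent clouds with \emph{source} $x$ at the times of a Poisson process of rate $\lambda$. Their positions are assigned by the following rules, with independent choices.
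\begin{itemize}
\item The founder is placed at $y$.
\item A child of an individual at $z\in V\setminus B$ is placed at each neighbor of $z$ with probability $1/\Delta$, and at $\partial$ with the remaining probability $1-\deg(z)/\Delta$.
\item A child of an individual in $B\cup\{\partial\}$ is placed at $\partial$.
\end{itemize}
The \emph{type} $h$ of a cloud consists of its source, its history and the positions. Its \emph{range} is the set of vertices of $B$ that occur as positions. We write $k(h)$ and $q_i(h)$ for the quantities attached to its history. Let $r(h)$ be the rate at which clouds of type $h$ are launched; we only consider types with $r(h)>0$. Define $\rho(h)=r(h)\sum_i1/q_i(h)$, so that
\begin{equation}\label{e:rho}
\sum_{h\text{ with source }x}\rho(h)=\lambda m\deg(x),\qquad x\in B.
\end{equation}

A finite multiset $H$ of types is \emph{connected} if its elements can be listed so that the source of each one is $o$ or lies in the range of an earlier one. The empty multiset is connected. We write $H(h)$ for the multiplicity of $h$, and $\cov(H)$ for the union of $\{o\}$ and the ranges of the elements of $H$.

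\begin{lemma}\label{l:clouds}
We have
\[
E^G_\lambda[\tau]\leq Z(G):=\sum_{H\text{ connected}}\ \prod_h\frac{\rho(h)^{H(h)}}{H(h)!}.
\]
\end{lemma}

\begin{proof}
\emph{The contact process inside the clouds.} Place an additional individual at $o$ at time $0$, with no children and an independent exponential lifetime $\sigma$ of mean one. Declare it \emph{active}. Proceeding chronologically, declare a newborn individual active if its position is a vertex not occupied by a living active individual, and one of the following holds:
\begin{itemize}
\item it has an active parent;
\item it is a founder, and the source of its cloud is occupied by a living active individual.
\end{itemize}
Active individuals die at rate $1$. An occupied vertex of $B$ sends founders to each neighbor at rate $\lambda$. An occupied vertex of $V\setminus B$ sends children to each neighbor at rate $a/\Delta=\lambda$. So the vertices occupied by living active individuals form a contact process started from $o$, which we use as $(\xi_t)$.
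\smallskip

\emph{An auxiliary chain.} Let $\Omega$ be the set of finite multisets $\eta$ of pairs $(h,i)$, with $1\leq i\leq k(h)$, whose multiset of types is connected. We call $i$ the \emph{phase}, and define $\cov(\eta)$ through the types. An element of $\eta$ is \emph{free} if deleting it leaves a member of $\Omega$. Consider the chain on $\Omega\cup\{\dagger\}$ with these transitions:
\begin{itemize}
\item for each $h$ with source in $\cov(\eta)$, an element $(h,1)$ is added at rate $r(h)$;
\item at rate $q_i(h)$, each free element $(h,i)$ is replaced by $(h,i+1)$, or is deleted if $i=k(h)$;
\item the jumps $\varnothing\to\dagger$ and $\dagger\to\varnothing$ have rate $1$.
\end{itemize}
The chain does not explode, since elements are added at a bounded rate and each causes finitely many jumps. It is irreducible, since the last element of a list witnessing connectedness is free, so that any state can be built and dismantled one element at a time.

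Put $w(\dagger)=1$ and
\[
w(\eta)=\prod_{(h,i)}\frac{\big(r(h)/q_i(h)\big)^{\eta(h,i)}}{\eta(h,i)!}.
\]
For $\eta\in\Omega$ and a type $h$ with source in $\cov(\eta)$, consider the cycle of transitions
\[
\eta\to\eta+\delta_{(h,1)}\to\eta+\delta_{(h,2)}\to\dots\to\eta+\delta_{(h,k(h))}\to\eta.
\]
Every transition within $\Omega$ lies on exactly one such cycle. This is clear for additions. If $(h,i)$ is free in $\eta'\in\Omega$, then $\eta=\eta'-\delta_{(h,i)}$ belongs to $\Omega$, and the source of $h$ lies in $\cov(\eta)$ because $\eta'$ is connected. This identifies the cycle for the other transitions. The flux is constant along each cycle, because
\[
w(\eta+\delta_{(h,i)})\,\big(\eta(h,i)+1\big)\,q_i(h)=w(\eta)\,r(h).
\]
The two jumps between $\varnothing$ and $\dagger$ also balance each other. Hence $w$ satisfies the balance equations. By the multinomial theorem, $\sum_{\eta\in\Omega}w(\eta)=Z(G)$. By Lemma~\ref{l:kac}, the time $\tau'$ needed to reach $\dagger$ from $\varnothing$ has mean at most $Z(G)$.
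\smallskip

\emph{The coupling.} We run the chain up to time $\tau'$ using the launched clouds. A cloud is \emph{accepted}, and enters the state in phase $1$, if its source is in $\cov(\eta)$ when it is launched. It leaves phase $i$ once the time it has spent free in that phase equals its $i$-th waiting time. The chain jumps to $\dagger$ once its total time at $\varnothing$ equals $\sigma$. Given the launch times and types, all these waiting times are independent and exponential, so this produces the rates above. By construction $\tau'\geq\sigma$, and an accepted cloud stays in the state at least until its last individual dies.

We claim that every cloud with an active founder is launched before $\tau'$ and accepted. We argue by induction on the launch times. At the launch, the source $x\in B$ is occupied by a living active individual. If this is the additional individual, then $x=o$ and the time is less than $\sigma\leq\tau'$. Otherwise it belongs to an earlier cloud with an active founder. That cloud was accepted, is still in the state, and has $x$ in its range. The claim follows in both cases. Consequently no active individual is alive after time $\tau'$, so $\tau\leq\tau'$.
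\end{proof}

\section{Control of the environment, diagrams}\label{s:environment}

Now let $G$ be random as in Theorem~\ref{t:general}, with $V$ finite. We apply the previous section with
\begin{equation}\label{e:param}
\varepsilon=10\sqrt{\frac{\log D}D},\qquad\Delta=(1+\varepsilon)D,\qquad\lambda=\frac{1-\varepsilon}\Delta,
\end{equation}
so that $a=1-\varepsilon$. Throughout the section $D$ exceeds a sufficiently large absolute constant; in particular $\varepsilon\leq1/3$. Our goal is the following bound, which does not depend on $V$.

\begin{lemma}\label{l:EZ}
With the parameters \eqref{e:param}, we have $\E[Z(G)]\leq2\e^D$.
\end{lemma}

We first separate genealogy from positions. A \emph{diagram} $\Gamma$ consists of:
\begin{itemize}
\item an integer $\ell\geq0$ and histories $g_1,\dots,g_\ell$;
\item for each $j$, a nonempty set $M_j$ of \emph{marked} individuals of $g_j$, none of which is an ancestor of another;
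\item a map $f$ from $\{1,\dots,\ell\}$ to the disjoint union $M_*=\{*\}\sqcup M_1\sqcup\dots\sqcup M_\ell$, such that making the founder of each $g_j$ a child of $f(j)$ joins $*$ and the $\ell$ genealogies into one tree rooted at $*$.
\end{itemize}
The \emph{skeleton} $S$ is the subtree formed by $M_*$ and all ancestors of its elements. As before, $|S|$ is its number of edges. Write $n=\sum_j|M_j|\geq\ell$, and $c_u=|f^{-1}(u)|$ for $u\in M_*$. The children in $S$ of $u\in M_*$ are exactly the $c_u$ founders attached to it.

An \emph{embedding} of $\Gamma$ is a map $\phi\colon S\to V$ with $\phi(*)=o$ that is injective on $M_*$ and satisfies $\phi(S\setminus M_*)\cap\phi(M_*)=\varnothing$. Diagrams and embeddings do not depend on the edges of $G$. An embedding is \emph{admissible} if:
\begin{itemize}
\item it sends every edge of $S$ to an edge of $G$;
\item $\deg\phi(u)>\Delta$ for every marked $u$, and $\deg\phi(u)\leq\Delta$ for every $u\in S\setminus M_*$.
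\end{itemize}
Define
\[
Y_\phi=\sum_{u\in M_*}\deg\phi(u),\qquad W(\Gamma)=\sum_{\phi\text{ admissible}}\lambda^\ell\,\Delta^{-(|S|-\ell)}\,\e^{\lambda mY_\phi}.
\]

\begin{lemma}\label{l:diagrams}
For every realization of $G$,
\[
Z(G)\leq\sum_\Gamma\frac{W(\Gamma)}{\ell!}\prod_{j=1}^\ell\mu(g_j).
\]
\end{lemma}

\begin{lemma}\label{l:harris}
Let $z=\e^3\varepsilon^{-2}\exp(-\varepsilon^2D/16)$. For every diagram $\Gamma$,
\[
\E[W(\Gamma)]\leq\e^Dz^n\prod_{u\in M_*}c_u!\,.
\]
\end{lemma}

We prove these two lemmas and then deduce Lemma~\ref{l:EZ}.

\begin{proof}[Proof of Lemma~\ref{l:diagrams}]
A \emph{core} is a finite set $\mathcal K$ of types with a list witnessing connectedness in which the range of each type contains a new vertex, that is, a vertex other than $o$ lying in no earlier range. Every connected $H$ contains a core $\mathcal K$ with $\cov(\mathcal K)=\cov(H)$: delete from its list the elements that bring no new vertex. The deleted elements have their sources in $\cov(\mathcal K)$. Summing freely over their multiplicities, and using $(i+1)!\geq i!$ and \eqref{e:rho}, we get
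\begin{equation}\label{e:cores}
Z(G)\leq\sum_{\mathcal K\text{ core}}\exp\Big(\lambda m\sum_{x\in\cov(\mathcal K)}\deg(x)\Big)\prod_{h\in\mathcal K}\rho(h).
\end{equation}

Fix one such list for each core $\mathcal K$. For each $x\in\cov(\mathcal K)\setminus\{o\}$, mark one individual $u_x$ positioned at $x$, in the first type whose range contains $x$. Put $u_o=*$. Every type receives at least one mark.

Let $h_1,\dots,h_\ell$ be any of the $\ell!$ numberings of $\mathcal K$. Let $g_j$ be the history of $h_j$, and set $f(j)=u_x$, where $x$ is the source of $h_j$. Each type is attached to $*$ or to a type that precedes it in the fixed list, so we obtain a tree. Within a cloud, all strict ancestors of an individual positioned in $V$ are positioned in $V\setminus B$. It follows that we have defined a diagram $\Gamma$, and that the positions give an admissible embedding $\phi$ with $\phi(M_*)=\cov(\mathcal K)$.

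The pair $(\Gamma,\phi)$ determines $h_1,\dots,h_\ell$ except for the positions of the individuals outside $S$. In $\prod_j\rho(h_j)$, each founder contributes a factor $\lambda$, and each of the other $|S|-\ell$ individuals of the skeleton contributes a factor $1/\Delta$. The conditional probabilities of the remaining positions sum to one. So the sum of $\prod_j\rho(h_j)$ over all numbered cores producing $(\Gamma,\phi)$ is at most $\lambda^\ell\Delta^{-(|S|-\ell)}\prod_j\mu(g_j)$. Inserting this in \eqref{e:cores} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:harris}]
For an embedding $\phi$, let
\[
Q_\phi=\prod_{(u,v)}\frac{\one\{\phi(u)\sim\phi(v)\}}{\deg\phi(u)},
\]
where the product is over the edges of $S$, with $u$ the parent of $v$, and $0/0=0$. This is the probability that simple random walk on $G$ indexed by $S$ equals $\phi$. Summing out one leaf at a time gives
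\begin{equation}\label{e:Q}
\sum_\phi Q_\phi\leq1\qquad\text{for every }G.
\end{equation}
If $\phi$ is admissible, then $Y_\phi\geq n\Delta$. Also, since $t^c\leq c!\,\e^t$ for $t\geq0$,
\[
\lambda^\ell\Delta^{-(|S|-\ell)}\leq Q_\phi\prod_{u\in M_*}\big(\lambda\deg\phi(u)\big)^{c_u}\leq Q_\phi\,\e^{\lambda Y_\phi}\prod_{u\in M_*}c_u!\,.
\]
Set $\theta=\varepsilon/8$, $b=\lambda(m+1)$ and $\beta=\theta+b$. We obtain
\begin{equation}\label{e:W}
W(\Gamma)\leq\e^{-\theta n\Delta}\Big(\prod_{u\in M_*}c_u!\Big)\sum_\phi Q_\phi\,\e^{\beta Y_\phi},
\end{equation}
where the sum is now over all embeddings. By \eqref{e:m},
\begin{equation}\label{e:b}
Db\leq a(m+1)\leq1+\log(1/\varepsilon).
\end{equation}
In particular $b\leq1/4$ and $\beta\leq1/2$ for large $D$.

Fix $\phi$ with $\E[Q_\phi]>0$, and let $F$ be the set of images of the edges of $S$. For an unordered pair $xy$ of distinct vertices, let $\nu_{xy}\in\{0,1,2\}$ be the number of its endpoints in $\phi(M_*)$. Put
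\[
Y'=\sum_{xy\notin F}\nu_{xy}\one\{x\sim y\}.
\]
Only elements of $M_*$ are mapped into $\phi(M_*)$. Hence $\sum_{xy\in F}\nu_{xy}$ is at most the sum of their degrees in $S$, which is $n+\ell\leq2n$. Thus $Y_\phi\leq Y'+2n$.

The variable $Q_\phi$ vanishes unless all pairs in $F$ are edges of $G$. Conditionally on that event, $Q_\phi$ is a decreasing function of the remaining edges, while $Y'$ is increasing and its law is unchanged. The Harris inequality \cite{Harris60} states that an increasing and a decreasing function of independent variables are negatively correlated. It gives
\[
\E\big[Q_\phi\e^{\beta Y_\phi}\big]\leq\e^{2\beta n}\,\E[Q_\phi]\,\E\big[\e^{\beta Y'}\big].
\]
Since $\beta\leq1/2$, we have $\e^{\beta\nu}-1\leq\nu(\beta+2\beta^2)$ for $\nu\in\{0,1,2\}$. So, by \eqref{e:D},
\[
\E\big[\e^{\beta Y'}\big]\leq\exp\Big((\beta+2\beta^2)\sum_{xy}\nu_{xy}p_{xy}\Big)\leq\exp\big((n+1)D(\beta+2\beta^2)\big).
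\]
We insert these bounds in \eqref{e:W}, and use \eqref{e:Q} and $\beta+2\beta^2\leq1$. The result is
\[
\E[W(\Gamma)]\leq\e^D\exp\Big(n\big[2\beta+D(\beta+2\beta^2)-\theta\Delta\big]\Big)\prod_{u\in M_*}c_u!\,.
\]
Finally, $2\beta^2\leq4\theta^2+4b^2$. By \eqref{e:b}, the expression in square brackets is therefore at most
\[
1+Db(1+4b)+D(4\theta^2-\theta\varepsilon)\leq3+2\log(1/\varepsilon)-\frac{\varepsilon^2D}{16}=\log z.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:EZ}]
Fix $\ell$, the histories and the marks. A given vector $(c_u)_{u\in M_*}$ comes from at most $\ell!/\prod_uc_u!$ maps $f$, and there are at most $\binom{n+\ell}\ell\leq4^n$ such vectors. Hence $\sum_f\prod_uc_u!/\ell!\leq4^n$. Lemmas~\ref{l:diagrams} and~\ref{l:harris} now give
\[
\E[Z(G)]\leq\e^D\sum_{\ell\geq0}\kappa^\ell,\qquad\text{where}\quad\kappa=\sum_g\mu(g)\big((1+4z)^{N(g)}-1\big).
\]
By \eqref{e:param}, $\varepsilon^{-2}\leq D$ and $z\leq\e^3D^{-21/4}$, so $4z\leq\varepsilon^2/8$ for large $D$. We use \eqref{e:mu}, \eqref{e:tail} and $(1+4z)^N-1\leq4zN\e^{4zN}$ to get
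\[
\kappa\leq8z\sum_{N\geq1}N^2\,\e^{\varepsilon^2N/8}\,\e^{-\varepsilon^2(N-1)/4}\leq Cz\varepsilon^{-6}\leq C\e^3D^{-9/4},
\]
with an absolute constant $C$. Thus $\kappa\leq1/2$ for large $D$.
\end{proof}

\section{Survival by renormalization}\label{s:survival}

We return to $G_s$. Write $\alpha=s-d>0$, $D=D(s)$ and $\Lambda_R=[-R,R]^d\cap\Z^d$. In this section $c$ and $C$ are positive constants depending only on $d$, and $\alpha$ is sufficiently small depending on $d$. We write $P$ for probabilities in the auxiliary model defined below.

Comparison with integrals gives $c/\alpha\leq D\leq C/\alpha$, so $D$ is large. It also gives $\sum_{x\notin\Lambda_R}|x|^{-s}\leq CDR^{-\alpha}$ for $R\geq1$. With $L=\lceil D^{2/\alpha}\rceil$ we therefore have
\begin{equation}\label{e:L}
\sum_{x\notin\Lambda_L}|x|^{-s}\leq1\qquad\text{and}\qquad L^\alpha\leq2D^2.
\end{equation}
Moreover, there is $C_1=C_1(d)$ such that every finite $A\subset\Z^d\setminus\{0\}$ satisfies
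\begin{equation}\label{e:log}
\sum_{x\in A}|x|^{-s}\leq\sum_{x\in A}|x|^{-d}\leq C_1\log(1+|A|),
\end{equation}
since the middle sum is largest when $A$ consists of the points closest to the origin. We fix
\begin{equation}\label{e:lambda}
K=21C_1+1,\qquad\lambda=\frac1{D-K\log D}\in\Big[\frac1D,\frac2D\Big].
\end{equation}

We use the classical comparison with the epidemic in which only first infections are transmitted, described as a directed percolation as in \cite{Kuulasmaa}. Let $(\sigma_x)_{x\in\Z^d}$ be independent exponential variables of mean one. Given these, draw an \emph{arc} from $x$ to $y$ with probability
\[
|x-y|^{-s}\big(1-\e^{-\lambda\sigma_x}\big),
\]
independently over ordered pairs of distinct vertices. Let $\mathcal C$ be the set of vertices that can be reached from $o$ along arcs.

\begin{lemma}\label{l:sir}
We have $\E\big[P^{G_s}_\lambda(\tau=\infty)\big]\geq P(|\mathcal C|=\infty)$.
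\end{lemma}

Call $x$ \emph{slow} if $\sigma_x\geq1$. Define the scales
\[
N_0=\lceil D^{20}\rceil,\qquad R_0=4N_0L,\qquad N_{k+1}=\lceil N_k^{3/2}\rceil,\qquad R_{k+1}=7N_kR_k.
\]
Let $F_k$ be the event that at least $N_k$ slow vertices can be reached from $o$ along arcs with both endpoints in $\Lambda_{R_k}$.

\begin{lemma}\label{l:seed}
We have $P(F_0)\geq1/(20D)$.
\end{lemma}

\begin{lemma}\label{l:scales}
We have $P(F_k)\geq1/(40D)$ for every $k$. In particular, $P(|\mathcal C|=\infty)>0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:sir}]
Take $G_s$, the variables $\sigma_x$, and exponential variables $U_{xy}$ of rate $\lambda$ indexed by ordered pairs, all independent. Draw an arc from $x$ to $y$ if $x\sim y$ and $U_{xy}<\sigma_x$, and let $\mathcal C'$ be the set reached from $o$. Explore $\mathcal C'$ breadth first, testing only arcs toward undiscovered vertices. No unordered pair is tested twice, so $\mathcal C'$ has the law of $\mathcal C$. The variable $\sigma_x$ is not examined before $x$ is discovered, so these variables may be read from an i.i.d.\ sequence in order of discovery. In particular, $\sup_{x\in\mathcal C'}\sigma_x=\infty$ almost surely on $\{|\mathcal C'|=\infty\}$.

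On a finite box, construct the contact process by starting the Poisson processes of recovery marks at $x$ and of arrows out of $x$ when $x$ is first infected. Take $\sigma_x$ and $U_{xy}$ as their first waiting times. Then every $x$ that is reached from $o$ by arcs inside the box is infected at some time, and the extinction time is at least $\sigma_x$. Letting the box grow and using \eqref{e:exhaust}, we get $\E[P^{G_s}_\lambda(\tau\geq t)]\geq P(|\mathcal C|=\infty)$ for every $t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:seed}]
Explore from $o$ one vertex at a time, using only arcs $(x,y)$ with $y-x\in\Lambda_L$ and $y$ undiscovered. Stop when all discovered vertices have been explored, or when at least $4N_0$ vertices have been discovered. Let $X$ be the number of vertices discovered in one step, and let $E'$ denote expectation given the previous steps. We have $\log(1+4N_0)\leq21\log D$. By \eqref{e:L}, \eqref{e:log} and \eqref{e:lambda},
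\[
E'[X]\geq\frac\lambda{1+\lambda}\big(D-1-21C_1\log D\big)=\frac{D-1-21C_1\log D}{D+1-K\log D}\geq1+\frac1D.
\]
Also $E'[X(X-1)]\leq E'[(\lambda\sigma_xD)^2]\leq8$, where $x$ is the vertex being explored. Hence $E'[(X-1)^2]\leq8$.

Take $\gamma=1/(8D)$. Since $\e^{-u}\leq1-u+u^2$ for $u\geq-1$, we get $E'[\e^{-\gamma(X-1)}]\leq1$. So, if $A_i$ is the number of discovered but unexplored vertices after $i$ steps, then $\e^{-\gamma A_i}$ is a supermartingale with $A_0=1$. By optional stopping, at least $4N_0$ vertices are discovered with probability at least $1-\e^{-\gamma}\geq1/(16D)$.

The first $4N_0$ discovered vertices are reached within $\Lambda_{R_0}$. As before, their variables $\sigma_x$ may be read from an i.i.d.\ sequence. Since $\e^{-1}>1/4$, Chebyshev's inequality shows that, with probability at least $1-C/N_0$, at least $N_0$ of the first $4N_0$ terms of that sequence are at least $1$. Thus $P(F_0)\geq1/(16D)-C/N_0\geq1/(20D)$.
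\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:scales}]
We show that $P(F_k)\geq1/(40D)$ implies
\begin{equation}\label{e:step}
P(F_{k+1})\geq\big(1-2N_k^{-1/2}\big)P(F_k).
\end{equation}
Since $\sum_k2N_k^{-1/2}\leq1/2$, the lemma then follows from Lemma~\ref{l:seed} by induction.

Write $N=N_k$, $R=R_k$ and $R'=R_{k+1}$. The recursion for the scales gives inductively $R_k\leq LN_k^4$ and $R_{k+1}\leq LN_k^6$. For $\alpha\leq1/24$, \eqref{e:L} thus yields
\begin{equation}\label{e:Ralpha}
(R')^\alpha\leq2D^2N^{1/4}.
\end{equation}
For $j\in\{1,\dots,N\}^d$, let $J_j=5Rj+\Lambda_R$ and $J_j^+=5Rj+\Lambda_{2R}$. The boxes $J_j^+$ are disjoint from each other and from $\Lambda_R$, and they lie in $\Lambda_{R'}$.

Condition on the variables $\sigma_x$ and the arcs inside $\Lambda_R$, and suppose that $F_k$ occurs. Choose $N$ slow vertices that witness it. For each $j$, one of them sends an arc into $J_j$ with probability at least
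\[
1-\exp\Big(-NR^d\,\frac\lambda2\,\big(\sqrt d\,R'\big)^{-s}\Big)\geq c\,N^{1-d}D^{-1}(R')^{-\alpha}.
\]
If this happens, let $y_j\in J_j$ be the first endpoint of such an arc in a fixed order. Call $j$ \emph{successful} if, in addition, the translate of $F_k$ by $y_j$ occurs. That translate depends only on the variables and arcs inside $J_j^+$, which have not been examined.

The indices $j$ are therefore successful independently under our conditioning. By \eqref{e:Ralpha} and $N^{1/4}\geq D^5$, the expected number of successes is at least
\[
c\,ND^{-1}(R')^{-\alpha}P(F_k)\geq\frac c{80}\,N^{3/4}D^{-4}\geq2N^{1/2}.
\]
By Chebyshev's inequality, there are at least $N^{1/2}$ successes with probability at least $1-2N^{-1/2}$. Each success provides $N$ slow vertices in its own box $J_j^+$, all reached from $o$ within $\Lambda_{R'}$. In that case $F_{k+1}$ occurs, which proves \eqref{e:step}.
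\end{proof}

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:general}}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:general}]
If $\lambda D\leq1/\e$, then Lemmas~\ref{l:trees} and~\ref{l:count} give
\[
\E\big[E^G_\lambda[\tau]\big]\leq\sum_{n\geq0}\frac{(n+1)^{n-1}}{n!}\,\e^{-n}=\e\sum_{k\geq1}\frac{k^{k-1}\e^{-k}}{k!}=\e.
\]
The last series sums to one because its terms are the law of the total progeny of a critical Poisson branching process. This proves (i).

For (ii), first let $\lambda$ be as in \eqref{e:param}. Condition \eqref{e:D} is inherited by finite subsets of $V$. So Lemmas~\ref{l:clouds} and~\ref{l:EZ}, together with \eqref{e:exhaust}, give $\E[E^G_\lambda[\tau]]\leq2\e^D$. Since $\varepsilon\leq1/3$,
\[
\frac1\lambda=D\,\frac{1+\varepsilon}{1-\varepsilon}\leq D(1+3\varepsilon)=D+30\sqrt{D\log D}.
\]
Monotonicity in $\lambda$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
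If $s\leq d$, then $o$ almost surely has infinitely many neighbors. For any $\lambda>0$ and $t>0$, almost surely one of them receives an arrow from $o$ before $o$ first recovers, and has no recovery mark in $[0,t]$. Hence $\tau=\infty$ almost surely, and $\lambda_c(s)=0$.

If $s>d$, then $G_s$ satisfies \eqref{e:D} with $D=D(s)$. A finite value of $\E[E^{G_s}_\lambda[\tau]]$ implies extinction on almost every graph. So Theorem~\ref{t:general} gives (i) and the right-hand inequality in (ii).

For $s$ close to $d$ and $\lambda$ as in \eqref{e:lambda}, Lemmas~\ref{l:sir} and~\ref{l:scales} show that $\lambda_c(G_s)\leq\lambda$ with positive probability. As $\lambda_c(G_s)$ is almost surely constant, this gives the left-hand inequality in (ii). Finally, for $d=1$ we have $D(s)=2\sum_{k\geq1}k^{-s}\sim2/(s-1)$ as $s\downarrow1$, so $\lambda_c(s)\sim(s-1)/2$.
\end{proof}

\end{document}
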